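# Global regularity for the planar Keller–Segel consumption model with logarithmic sensitivity, and the sharp diffusion exponent in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the system $u_t=\Delta u-\chi\nabla\cdot(u\nabla\log v)$, $v_t=\Delta v-uv$ has a global, uniformly bounded classical solution in every smooth bounded planar domain, for every $\chi$ and arbitrarily large data. The same holds for every matrix-valued sensitivity of size $O(1/v)$. In dimension $n\ge3$, with diffusion $\Delta u^m$ and $m\ge 1$, solutions are bounded for all such sensitivities if and only if $m>\frac32-\frac1n$. For sensitivities of size $O(v^{-\alpha})$ with $\alpha<1$, every $m>1$ suffices in every dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary. Cells of density $u$ that follow and consume a signal $v$ are modelled by
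$$
\begin{cases}
u_t=\nabla\cdot\big(D(u)\nabla u-uS(x,t,u,v)\nabla v\big),\qquad v_t=\Delta v-uv&\text{in }\Omega,\\
\big(D(u)\nabla u-uS\nabla v\big)\cdot\nu=\partial_\nu v=0&\text{on }\partial\Omega,\\
(u,v)|_{t=0}=(u_0,v_0).
\end{cases}\tag{1}
$$
We assume $u_0,v_0\in W^{1,\infty}(\Omega)$, with $u_0\ge0$ and $v_0>0$ on $\overline\Omega$. For some $m\ge1$, $\alpha\in[0,1]$ and $d_0,d_1,K>0$, we assume:

- **(D)** $D$ is smooth and positive on $[0,\infty)$, and $d_0s^{m-1}\le D(s)\le d_1(1+s)^{m-1}$ for $s>0$.
- **(S)** $S:\overline\Omega\times[0,\infty)^2\times(0,\infty)\to\mathbb R^{n\times n}$ is smooth, and $|S|\le Kv^{-\alpha}$.

The basic question is whether such cells can collapse. Finer qualitative theory depends on the answer. For example, the study of propagating fronts by Xu, Ji, Mei and Yin [XJMY] starts from bounded solutions, for $D=mu^{m-1}$, $S=\chi I$ and $n\le3$. The best-known singular case goes back to Keller and Segel [KS]:
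$$
u_t=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big),\qquad v_t=\Delta v-uv.\tag{2}
$$

### Previous results

See [LW] for a survey.

*Constant scalar sensitivity.* Here (1) has an entropy. Shi, Wang and Yang [SWY] recently used it to prove global classical solvability for linear diffusion in every dimension. For $m>1$, see Jin's theorem quoted in [XJMY], and [HSZ]. This entropy is not available for (2) or for general matrix-valued $S$.

*Logarithmic sensitivity, linear diffusion.* Global smooth solutions are known for small perturbations of constant states [WXY]. For large data, Winkler constructed generalized solutions in the plane [W2] and renormalized radial solutions [W3]. Large-data classical solutions in the plane have been obtained after modifying the model, for example by weakening the consumption [LV]. To our knowledge, it has remained open whether planar solutions of (2) can blow up.

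*Matrix-valued sensitivity, linear diffusion.* Even for bounded $S$ in the plane, global classical solutions were known only for small data [LSWX] or with an elliptic signal equation [AKL]. For large data there are generalized solutions [W1].

*Nonlinear diffusion.* For $S=I/v$, Lankeit [La] obtained solutions bounded locally in time when $m>1+\frac n4$. Yan and Li [YL] obtained generalized solutions when $m>\frac32-\frac1n$. For matrix-valued $S$, Winkler proved boundedness when $\alpha<1$ and $m>\frac32-\frac1n$ [W4]. He also reached $m$ arbitrarily close to $1$ when $\alpha\le\frac12$ and $\Omega\subset\mathbb R^3$ is convex [W5]. That paper allows Stokes coupling and still weaker diffusion as well.

### New results

**Theorem 1.** *Assume (D), (S) and one of the following:*

- **(A)** $n=2$, $m=1$, $\alpha\le1$;
- **(B)** $n\ge2$, $m>\frac32-\frac1n$, $\alpha\le1$;
- **(C)** $n\ge2$, $m>1$, $\alpha<1$.

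*Then, for $p\in(n,\infty)$, problem (1) has a unique global classical solution in $C([0,\infty);W^{1,p}(\Omega))$, and*
$$
\sup_{t>0}\Big(\|u(t)\|_{L^\infty}+\|\nabla\log v(t)\|_{L^\infty}\Big)\le C.
$$
*The constant depends only on $\Omega,m,\alpha,d_0,d_1,K$, $\|u_0\|_{L^\infty}$ and $\|\log v_0\|_{W^{1,\infty}}$.*

Case (A) is the main result. It settles the planar large-data problem both for (2) and for matrix-valued sensitivities. It requires no smallness, symmetry, sign or convexity assumption.

**Corollary.** *In cases (B) and (C), the degenerate problem with $D(u)=mu^{m-1}$ has a global weak solution satisfying the same bound.*

The ranges in (A) and (B) are optimal for the class (S).

**Theorem 2.** *Let $n\ge3$ and $1\le m\le\frac32-\frac1n$, and let $\Omega$ be the unit ball. Let $D$ satisfy (D), or let $D(u)=mu^{m-1}$. There are a scalar sensitivity $S(x,t,v)$ satisfying (S) with $\alpha=1$, a time $T<\infty$, and a smooth positive radial solution of (1) on $[0,T)$ such that*
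$$
u(t)\rightharpoonup M_*\delta_0+u_T\quad\text{as }t\uparrow T,\qquad M_*>0,\quad u_T\in L^1(\Omega).
$$

Thus, for $\alpha=1$ and $m\ge1$, boundedness always holds **if and only if $n=2$ or $m>\frac32-\frac1n$**. The critical exponent gives boundedness in the plane and allows collapse in higher dimensions.

The sensitivity in Theorem 2 is constructed for the purpose. The theorem therefore does not decide (2) itself for $n\ge3$. We also leave open the case $m=1$, $\alpha<1$, $n\ge3$ with general $S$. For blow-up in a repulsive parabolic–elliptic model with decaying diffusivity, see [WW].

### Method

We use only the size of the drift $S\nabla v$. Case (A) has three steps.

1. Conservation of mass alone gives a scale-invariant Harnack inequality for $v$.
2. On any time interval of length $\tau$, the field $\nabla\log v$ then splits into a part of size $O(\tau^{-1/2})$ and a part bounded in $L^2(\Omega)$ on average.
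3. With such a drift, a concentrating population loses a definite amount of mass over each fixed range of scales. Finite mass therefore rules out concentration.

Step 1 uses Nash's logarithmic functional [FS]. Step 3 refines the estimate for $\nabla\log(1+u)$ used in [W1, W2] to one that holds at every scale.

## 2. Preliminaries

### 2.1 Local theory and notation

System (1) is triangular with positive diagonal. Amann's theory [Am] gives a unique maximal solution in $C([0,T_{\max});W^{1,p})$, smooth for $t>0$. It is global if, on bounded time intervals, it stays bounded in $W^{1,p}$ and $v$ stays away from zero. Moreover $u\ge0$, the mass $\int_\Omega u$ is conserved, and $0<v\le\max v_0$.

It suffices for global existence to bound $u$. Indeed, $v$ is then bounded below on bounded time intervals by comparison. For positive times, $\nabla v$ is Hölder continuous by $L^p$ theory, $u$ by the De Giorgi–Nash theorem, and then $\nabla u$ by [Li].

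Dividing $v$ by a constant, we assume $\max v_0=1$. In Sections 2–5 we fix $T<T_{\max}$, consider only times $t\le T$, and put
$$
N=\max\Big\{1,\max_{\overline\Omega\times[0,T]}u\Big\},\qquad M=1+\int_\Omega u_0,\qquad w=-\log v\ge0,\qquad b=S\nabla v .
$$
Then
$$
w_t=\Delta w-|\nabla w|^2+u,\qquad |b|\le Kv^{1-\alpha}|\nabla w|\le K|\nabla w|.\tag{3}
$$
Constants $c,C>0$ depend only on the quantities listed in Theorem 1, and **never on $T$ or $N$**. Our goal is $N\le C$, so we may assume that $N$ is large when needed.

### 2.2 The heat kernel

Let $P_t$ be the Neumann heat semigroup. Its kernel satisfies [GS]
$$
c\,(t\wedge1)^{-n/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le C(t\wedge1)^{-n/2}e^{-c|x-y|^2/t},\qquad t>0.\tag{4}
$$
Comparison gives
$$
e^{-N\sigma}P_\sigma v(t-\sigma)\le v(t)\le P_\sigma v(t-\sigma),\qquad0\le\sigma\le t.\tag{5}
$$
The following estimates are of a known type; compare [Ha, Wa]. We include a proof because $\Omega$ need not be convex.

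**Lemma 1.** *Let $f\in W^{1,\infty}(\Omega)$.*

(a) $|\nabla P_tf|^2\le CP_t|\nabla f|^2$ *for* $t\le1$.

(b) $P_t(f^2)-(P_tf)^2\le C(t\wedge1)P_t|\nabla f|^2$ *for* $t>0$.

(c) $|\nabla_xp_t(x,y)|\le C\big(t^{-1/2}+|x-y|/t\big)p_t(x,y)$ *for* $t\le1$.

*Proof.* There is $\kappa=\kappa(\Omega)$ such that $\partial_\nu h=0$ on $\partial\Omega$ implies $\partial_\nu|\nabla h|^2\le\kappa|\nabla h|^2$. Fix a smooth $\phi$ with $1\le\phi\le2$ and $\partial_\nu\phi<-\kappa\phi$. For such $h$ we have $\partial_\nu(\phi|\nabla h|^2)\le0$, strictly where $\nabla h\ne0$.

For $h=P_tf$,
$$
(\partial_t-\Delta)(\phi|\nabla h|^2)=-2\phi|\nabla^2h|^2-4\nabla^2h(\nabla\phi,\nabla h)-|\nabla h|^2\Delta\phi\le C\phi|\nabla h|^2.
$$
Comparison and the $H^1$-continuity of $P_tf$ at $t=0$ give (a).

For $t\le1$, (b) follows from (a) and the identity
$$
P_t(f^2)-(P_tf)^2=2\int_0^tP_{t-s}|\nabla P_sf|^2\,ds.
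$$
For $t\ge1$, it follows from (4) and Poincaré's inequality.

For (c), put $z(x,s)=-\log\big(c\,t^{n/2}p_{t/2+s}(x,y)\big)$ for $0\le s\le t/2$, with $c$ so small that $z\ge2$. Let $\zeta=|\nabla z|^2$ and $\mathcal L=\partial_s-\Delta+2\nabla z\cdot\nabla$. Then $\mathcal Lz=\zeta$ and $\mathcal L\zeta=-2|\nabla^2z|^2$. For $g=A(z/s+z^2)$ we obtain
$$
\mathcal L(\phi\zeta)\le C\zeta(1+\sqrt\zeta),\qquad \mathcal Lg\ge-g/s+A(s^{-1}+z)\zeta .
$$
We have $\phi\zeta<g$ for small $s$. A first contact cannot occur on $\partial\Omega$, because $\partial_\nu(\phi\zeta-g)<0$ there. At an interior first contact we have $g\le2\zeta$ and $\sqrt\zeta\le\sqrt A(s^{-1}+z)$, so
$$
0\le\mathcal L(\phi\zeta-g)\le\zeta(s^{-1}+z)(C+C\sqrt A-A).
$$
This is impossible for large $A$. Hence $\zeta\le g$. At $s=t/2$, (4) gives $z\le C(1+|x-y|^2/t)$. Since $\Omega$ is bounded, (c) follows. ∎

By (a),
$$
|\nabla\log P_tv_0|\le C\qquad(0<t\le1).\tag{6}
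$$

For continuous $f>0$ and $0<\sigma\le1$, define
$$
\mathcal R_\sigma f=1+\log\frac{P_\sigma(f^2)}{(P_\sigma f)^2}\ge1.
$$
Consider the probability measure $d\pi=p_\sigma(x,y)f(y)\,dy/P_\sigma f(x)$. For small $c$, Jensen's inequality, Cauchy–Schwarz and (4) give
$$
\exp\Big(c\int\frac{|x-y|^2}\sigma\, d\pi\Big)\le\int e^{c|x-y|^2/\sigma}d\pi\le C\frac{(P_\sigma f^2)^{1/2}}{P_\sigma f}.
$$
Together with Lemma 1(c), this yields
$$
\int_\Omega|\nabla_xp_\sigma(x,y)|f(y)\,dy\le C\Big(\frac{\mathcal R_\sigma f(x)}\sigma\Big)^{1/2}P_\sigma f(x).\tag{7}
$$

### 2.3 A level-set estimate

Put $a(k)=\sup_{t\le T}|\{u(t)>k\}|$, so that $a(k)\le M/k$.

**Lemma 2.** *Let $N$ be large and $N/2\le k<N$. If $|b|\le B$ on $\{u>k\}$, then*
$$
N-k\le CN^{2-m}B\,a(k)^{1/n}.
$$

*Proof.* For large $N$ we have $k\ge\|u_0\|_\infty$ and $a(k)\le|\Omega|/2$. For $k\le l<N$, testing with $z=(u-l)_+$ gives
$$
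\frac d{dt}\int z^2+cN^{m-1}\int|\nabla z|^2\le CN^{3-m}B^2a(l).
$$
Since $z$ vanishes on half of $\Omega$,
$$
\|z\|_2\le C\|\nabla z\|_{2n/(n+2)}\le Ca(l)^{1/n}\|\nabla z\|_2.
$$
As $z(0)=0$, it follows that for $l'>l$,
$$
(l'-l)^2a(l')\le\sup_t\int z^2\le CN^{4-2m}B^2a(l)^{1+2/n}.
$$
Stampacchia's iteration lemma gives $a(k+d)=0$ for $d=CN^{2-m}Ba(k)^{1/n}$. ∎

## 3. Gradient bounds and case (B)

**Lemma 3.** *Fix $(x,t)$ with $t>0$, and let $\tau=\min\{t,1/N\}$. Suppose $\mathcal R_\sigma[v(t-\sigma)](x)\le\Lambda$ for $0<\sigma\le\tau$. Then $|\nabla w(x,t)|\le C\sqrt{N\Lambda}$.*

*Proof.* Differentiate Duhamel's formula
$$
v(t)=P_\tau v(t-\tau)-\int_0^\tau P_\sigma(uv)(t-\sigma)\,d\sigma.
$$
By (5), $P_\sigma v(t-\sigma)\le e\,v(t)$ for $\sigma\le\tau$. By (7), the integral therefore contributes at most $CN\sqrt{\Lambda\tau}\,v(x,t)$. The first term contributes at most $C\sqrt{N\Lambda}\,v(x,t)$, by (7) if $\tau=1/N$ and by (6) if $\tau=t$. ∎

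**Lemma 4.** *In every dimension, and for every $\delta>0$,*
$$
\text{(i)}\quad|\nabla w|\le C\sqrt{N(1+w)},\qquad\qquad\text{(ii)}\quad|\nabla w|\le C_\delta N^{1/2+\delta}.
$$

*Proof.* Since $v^2\le v$, (5) gives
$$
\mathcal R_\sigma[v(t-\sigma)]\le1-\log P_\sigma v(t-\sigma)\le1+w(t).
$$
Lemma 3 proves (i).

For (ii), let $\Gamma(\sigma)=\sigma^{-1}\sup_{x,t}\mathcal R_\sigma[v(t)](x)$. By (4) and (5), $\operatorname{osc}w(t)\le C+N$. Hence $\Gamma(1)\le CN$.

If $|\log f(y)-\log f(x)|\le E+\Lambda|x-y|$ for all $y$, then (4) and Jensen's inequality give
$$
\mathcal R_\sigma f(x)\le C(1+E+\Lambda^2\sigma).
$$
Let $\tau\le1$. By (5), $\log v(t)$ is within $N\tau$ of $\log P_\tau v(t-\tau)$ if $t\ge\tau$, and of $\log P_tv_0$ otherwise. By (7) and (6), these functions have Lipschitz constant at most $C\sqrt{\Gamma(\tau)}$. So, for some $C_0\ge2$,
$$
\Gamma(\sigma)\le C_0\Big(\Gamma(\tau)+\frac{1+N\tau}\sigma\Big),\qquad0<\sigma\le\tau\le1.\tag{8}
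$$

Take $L=C_0^{1/(2\delta)}$. For $j\ge1$ with $L^{-j}\ge1/N$, (8) gives
$$
\Gamma(L^{-j})\le C_0\Gamma(L^{1-j})+C_0(1+L)N.
$$
Therefore $\Gamma(L^{-j})\le C_\delta C_0^jN\le C_\delta N^{1+2\delta}$. Now apply (8) with $\tau=L^{-j}\in[1/N,L/N)$. We obtain $\sigma\Gamma(\sigma)\le C_\delta N^{2\delta}$ for $\sigma\le1/N$, and Lemma 3 proves (ii). ∎

**Proof of Theorem 1(B).** Lemma 2 with $k=N/2$, together with Lemma 4(ii), gives
$$
1\le C_\delta N^{\frac32-\frac1n-m+\delta}.
$$
The exponent is negative for small $\delta$, so $N\le C$. ∎

In all three cases, the bound for $\nabla\log v$ follows from $N\le C$ and Lemma 4(ii).

## 4. The planar case (A)

In this section $n=2$ and $D\ge d_0$.

### 4.1 A Harnack inequality from conservation of mass

**Proposition 5.** *There are $\gamma$ and $C$, depending only on $\Omega$, $M$ and $\min v_0$, such that*
$$
v(y,t)\le C\Big(1+\frac{|x-y|^2}\sigma\Big)^\gamma P_\sigma[v(t)](x)
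$$
*for all $x,y\in\overline\Omega$, $t\in[0,T]$ and $\sigma\in(0,1]$.*

*Proof.* Put $\omega(r)=re^r$. By (4), $p_r\le C_1(1+1/r)=C_1(\log\omega)'(r)$. Set $\gamma=C_1M$.

Fix $x,t,\sigma$. For $0\le s\le t$, define
$$
d\mu_s=p_{\sigma+t-s}(x,y)\,dy,\qquad G(s)=\int_\Omega w(y,s)\,d\mu_s .
$$
By (3) and the mass bound,
$$
G'(s)\le-\int|\nabla w|^2d\mu_s+\gamma\,(\log\omega)'(\sigma+t-s).\tag{9}
$$

Let $\rho(y,s)=\sigma+|x-y|^2+t-s$. Choose $(y_0,s_0)$ to maximize $v\,\omega(\rho)^{-\gamma}$ on $\overline\Omega\times[0,t]$, and put
$$
V=v(y_0,s_0),\qquad R=\rho(y_0,s_0),\qquad h=R\wedge1.
$$
Thus
$$
v(y,s)\le V\Big(\frac{\omega(\rho(y,s))}{\omega(R)}\Big)^\gamma\quad\text{on }\overline\Omega\times[0,t].\tag{10}
$$

*Claim. There is $s_1\in[(s_0-2h)_+,s_0]$ with $G(s_1)\le-\log V+C$.*

If $s_0\le2h$, take $s_1=0$ and use $V\le1$.

Otherwise, consider $s\in I=[s_0-2h,s_0-h]$. Then $\rho(y,s)\le R+2h+|x-y|^2$, so (10) gives
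$$
v(y,s)\le CV\big(1+|x-y|^2/h\big)^\gamma.\tag{11}
$$
We also have $|x-y_0|^2\le Ch$, and (5) gives
$$
V\le\int_\Omega p_{s_0-s}(y_0,y)\,v(y,s)\,dy .
$$
By (4) and (11), there is a constant $L$ such that the region $|y-x|>L\sqrt h$ contributes at most $V/4$ to this integral. The region $\{v<V/2\}$ contributes at most $V/2$. Hence the set
$$
E_s=\{y\in\Omega:\ |y-x|\le L\sqrt h,\ v(y,s)\ge V/2\}
$$
contributes at least $V/4$. The integrand is at most $CV/h$ on $E_s$, so $|E_s|\ge ch$. Since $h\le(\sigma+t-s)\wedge1\le3h$, the lower bound in (4) gives $\mu_s(E_s)\ge c$.

Let $H=G+\log(V/2)$. On $E_s$ we have $G(s)-w\ge H(s)$. Lemma 1(b) therefore yields
$$
cH_+(s)^2\le\int(w-G(s))^2d\mu_s\le Ch\int|\nabla w|^2d\mu_s.
$$
By (9), $hH'\le-cH_+^2+2\gamma$ on $I$. Since $I$ has length $h$, this Riccati inequality gives $H(s_0-h)\le C$, regardless of the value of $H(s_0-2h)$. The claim follows.

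Now integrate (9) from $s_1$ to $t$. We have $\sigma+t-s_1\le R+2h$ and $\omega(R+2h)\le3e^2\omega(R)$. Hence
$$
G(t)\le-\log V+\gamma\log\frac{\omega(R)}{\omega(\sigma)}+C.
$$
By Jensen's inequality,
$$
V\Big(\frac{\omega(\sigma)}{\omega(R)}\Big)^\gamma\le Ce^{-G(t)}\le CP_\sigma[v(t)](x).
$$
Insert this in (10) at $s=t$, and use $\omega(\sigma+|x-y|^2)\le C(1+|x-y|^2/\sigma)\,\omega(\sigma)$. ∎

Squaring Proposition 5 and integrating against $p_\sigma(x,y)$ gives $\mathcal R_\sigma[v(t)]\le C$. By Lemma 3 and (7),
$$
|\nabla w|\le C\sqrt N,\qquad|\nabla\log P_\sigma v(t)|\le C\sigma^{-1/2}\quad(0<\sigma\le1).\tag{12}
$$

### 4.2 Splitting the drift

**Proposition 6.** *There is a constant $A\ge1$ with the following property. Let $t_0\in(0,T]$, $\tau\in(0,\frac12]$ and $J=[(t_0-\tau)_+,t_0]$. Then there is $f\ge0$ such that*
$$
\frac{|b|^2}{2d_0}\le f+\frac A\tau\quad\text{on }\Omega\times J,\qquad\int_J\!\int_\Omega f\le A\tau.
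$$

*Proof.* Let $s=(t_0-2\tau)_+$. For $s\le t\le t_0$, put
$$
z(t)=P_{t-s}v(s),\qquad w_2=-\log z,\qquad w_1=w-w_2,\qquad g=1-e^{-w_1}=\frac{z-v}z.
$$
By (5), $w_1\ge0$ and $0\le g<1$. By (12), $|\nabla w_2(t)|^2\le C/(t-s)$.

For $s\le r<t$ we have $P_{t-r}v(r)\le z(t)$. Duhamel's formula and Proposition 5, applied at time $r$ with $\sigma=t-r$, give
$$
\begin{aligned}
g(x,t)&=\int_s^t\!\int_\Omega p_{t-r}(x,y)\,u(y,r)\,\frac{v(y,r)}{z(x,t)}\,dy\,dr\\
&\le C\int_s^t\!\int_\Omega p_{t-r}(x,y)\Big(1+\frac{|x-y|^2}{t-r}\Big)^\gamma u(y,r)\,dy\,dr.
\end{aligned}
$$
Integrating in $x$ and using (4), we get $\int g(t)\le C(t-s)$. Consequently $\int g^2|\nabla w_2|^2\le C$.

The function $w_1$ satisfies the Neumann condition and
$$
\partial_tw_1=\Delta w_1-|\nabla w_1|^2-2\nabla w_1\cdot\nabla w_2+u.
$$
Test this with $g$. Since $\nabla g=(1-g)\nabla w_1$ and $g\,\partial_tw_1=\partial_t(w_1-g)$,
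$$
\frac d{dt}\int(w_1-g)+\int|\nabla w_1|^2=\int ug-2\int g\,\nabla w_1\cdot\nabla w_2\le C+\frac12\int|\nabla w_1|^2.
$$
The function $w_1-g$ is nonnegative and vanishes at time $s$. Hence $\int_s^{t_0}\!\int|\nabla w_1|^2\le C\tau$.

On $J$ we have $|\nabla w_2|^2\le C/\tau$. This follows from $t-s\ge\tau$ if $s>0$, and from (6) if $s=0$. Take $f=K^2d_0^{-1}|\nabla w_1|^2$. ∎

### 4.3 Mass cannot concentrate

For $\lambda>0$, put
$$
\ell_\lambda=\log\Big(1+\frac u\lambda\Big),\quad q_\lambda=\frac u{\lambda+u},\quad\Phi_\lambda(t)=\int_\Omega(u-\lambda\ell_\lambda),\quad\Psi(\lambda)=\max_{[0,T]}\Phi_\lambda.
$$
The quantity $\Phi_\lambda$ measures the mass above height $\lambda$. Its integrand lies between $0$ and $\min\{u,u^2/(2\lambda)\}$, and is at least $(1-\log2)\lambda$ where $u\ge\lambda$. Also,
$$
\partial_\lambda(u-\lambda\ell_\lambda)=q_\lambda+\log(1-q_\lambda)\le-\tfrac12q_\lambda^2.\tag{13}
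$$

**Lemma 7.** *There is $C_2$ such that, for $\lambda>0$ and $\mu\ge2M/|\Omega|$,*
$$
\Phi_\lambda(t)\le C_2\,\frac\mu\lambda\,\exp\Big(C_2\int_\Omega|\nabla\ell_\mu(t)|^2\Big).
$$

*Proof.* Let $\varphi=(\ell_\mu-\log2)_+$. It is positive exactly on $E=\{u>\mu\}$, and $|E|\le M/\mu\le|\Omega|/2$. By the relative isoperimetric inequality, its radial decreasing rearrangement satisfies $\|\nabla\varphi^*\|_2\le C\|\nabla\varphi\|_2$. If $\varphi\not\equiv0$, the Trudinger–Moser inequality on a disc [Mo] gives
$$
\int_E\exp\big(c\,\varphi^2/\|\nabla\varphi\|_2^2\big)\le C|E|.
$$
Young's inequality then gives $\int_Ee^{2\varphi}\le C|E|\exp(C\|\nabla\varphi\|_2^2)$. Since $u\le2\mu e^\varphi$ on $E$,
$$
\int u^2\le\mu M+C\mu M\exp\big(C\|\nabla\ell_\mu\|_2^2\big).
$$
Finally, use $\Phi_\lambda\le\int u^2/(2\lambda)$. ∎

**Proposition 8.** *For every $\varepsilon\in(0,1)$ there is $\lambda_\varepsilon$, independent of $T$ and $N$, such that $\Psi(\lambda)\le\varepsilon$ for $\lambda\ge\lambda_\varepsilon$.*

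*Proof.* For fixed $\lambda$, testing the first equation with $q_\lambda$ gives
$$
\begin{aligned}
\Phi_\lambda'&=-\lambda\int D(u)|\nabla\ell_\lambda|^2+\lambda\int q_\lambda\, b\cdot\nabla\ell_\lambda\\
&\le-\frac{d_0\lambda}2\int|\nabla\ell_\lambda|^2+\lambda\int q_\lambda^2\frac{|b|^2}{2d_0}.
\end{aligned}
$$
Take $J$ and $f$ as in Proposition 6. We remove the term $A/\tau$ by letting the level rise in time. Put
$$
\lambda(t)=\lambda e^{-2A(t_0-t)/\tau},\qquad\Theta=e^{2A},
$$
so that $\lambda/\Theta\le\lambda(t)\le\lambda$ on $J$. By (13), for every $\lambda>0$,
$$
\frac d{dt}\Phi_{\lambda(t)}(t)\le\lambda(t)\Big(\int f-\frac{d_0}2\int|\nabla\ell_{\lambda(t)}|^2\Big)\quad\text{on }J.\tag{14}
$$

Choose $L=L(\varepsilon)>1$ so large that
$$
C_2L^{-1}\exp(4C_2A\Theta/d_0)\le\varepsilon/2.\tag{15}
$$
Then choose $\lambda_*\ge1$ so that $\lambda_*/(L\Theta)\ge2M/|\Omega|$ and $\Phi_{\lambda_*/\Theta}(0)<\varepsilon/2$.

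Suppose $\lambda\ge\lambda_*$ and $\Phi_\lambda(t_0)>\varepsilon$. Take $\tau=\varepsilon/(2A\lambda)$. By (14),
$$
\Phi_{\lambda(t)}(t)\ge\Phi_\lambda(t_0)-\lambda A\tau>\varepsilon/2\qquad(t\in J).
$$
In particular $0\notin J$, so $J$ has length $\tau$. Lemma 7 with $\mu=\lambda(t)/L$, together with (15), now shows that
$$
\frac{d_0}2\int|\nabla\ell_{\lambda(t)/L}|^2\ge2A\Theta\qquad(t\in J).
$$
Apply (14) again on the same interval, with $\lambda/L$ in place of $\lambda$. This gives
$$
\begin{aligned}
\Phi_\lambda(t_0)\le\Phi_{\lambda/L}(t_0)&\le\Phi_{\lambda/(L\Theta)}(t_0-\tau)+\frac\lambda LA\tau-\frac\lambda{L\Theta}\,2A\Theta\tau\\
&\le\Psi\Big(\frac\lambda{L\Theta}\Big)-\frac\varepsilon{2L}.
\end{aligned}
$$
We have proved that
$$
\Psi(\lambda)\le\max\Big\{\varepsilon,\ \Psi\Big(\frac\lambda{L\Theta}\Big)-\frac\varepsilon{2L}\Big\}\qquad(\lambda\ge\lambda_*).
$$
Since $\Psi\le M$, iteration proves the proposition with $\lambda_\varepsilon=\lambda_*(L\Theta)^j$, for any integer $j\ge2LM/\varepsilon$. ∎

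**Proof of Theorem 1(A).** By (12), $|b|\le C\sqrt N$. For large $N$, Lemma 2 with $k=N/2$ gives
$$
c\le N\,a(N/2)\le C\,\Psi(N/2).
$$
By Proposition 8, this forces $N\le C$. ∎

## 5. Case (C) and the degenerate problem

By case (B), we may assume $1<m<\frac32$. By (3) and Lemma 4(i),
$$
|b|\le C\sqrt N\,v^{(1-\alpha)/2}.\tag{16}
$$
We show that wherever $u$ is nearly maximal, it has been large for long enough to exhaust the signal. We use the intrinsic scales (compare [DB])
$$
r=\varepsilon N^{m-3/2},\qquad\tau=r^2N^{1-m}=\varepsilon^2N^{m-2}.
$$
Both tend to zero as $N\to\infty$.

**Lemma 9.** *There is a constant $\varepsilon\in(0,\frac14)$ such that the following holds for large $N$. If $u(x_0,t_0)\ge(1-\varepsilon)N$, then $t_0>3\tau$ and*
$$
u\ge N/4\quad\text{on }\big(B_{r/2}(x_0)\cap\Omega\big)\times[t_0-3\tau,t_0-2\tau].
$$

*Proof.* Put $U(y,s)=u(x_0+ry,t_0+\tau s)/N\in[0,1]$ and $s_*=-t_0/\tau$. If $B_{8r}(x_0)$ meets $\partial\Omega$, first flatten the boundary by a volume-preserving map $(x',x_n)\mapsto(x',x_n-\varphi(x'))$ and reflect evenly. By the no-flux condition, in either case
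$$
U_s=\nabla\cdot\big(\tilde D(U)\mathcal A(y)\nabla U-U\tilde b\big)\quad\text{weakly in }B_8\times(s_*,0].
$$
Here $\mathcal A$ is measurable and symmetric, and
$$
\tfrac12I\le\mathcal A\le2I,\qquad|\tilde b|\le C\varepsilon,\qquad d_0U^{m-1}\le\tilde D(U)\le C.
$$
For large $N$ we also have $U(\cdot,s_*)\le\frac14$.

*Step 1: a measure estimate.* Let $Y=\frac14-(U-\frac12)_+^2\ge0$, extended by $\frac14$ for $s<s_*$. By the chain rule and Young's inequality,
$$
Y_s\ge\nabla\cdot\big(\tilde D(U\vee\tfrac12)\mathcal A\nabla Y+F\big)-C\varepsilon^2,\qquad|F|\le C\varepsilon.
$$
This inequality is uniformly parabolic, and it extends trivially to $s\le s_*$. The weak Harnack inequality for supersolutions [Tr] gives
$$
\iint_{B_2\times(-4,-2)}Y\le C\big(Y(0,0)+\varepsilon\big)\le C\varepsilon .
$$
For small $\varepsilon$, it follows that $s_*<-\frac72$. Moreover, $\{U<\frac12\}$ has measure at most $C\varepsilon$ in $B_2\times(-\frac72,-2)$.

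*Step 2: a pointwise estimate.* Put
$$
k_j=\tfrac14+2^{-j-2},\qquad Q_j=B_{1+2^{-j}}\times(-3-2^{-j-1},-2),\qquad A_j=|\{U<k_j\}\cap Q_j|.
$$
Let $\eta_j$ be a standard cutoff that equals $1$ on $Q_{j+1}$ and vanishes on the parabolic boundary of $Q_j$. Test with $-(k_j-U)_+\eta_j^2$. Since $\tilde D\le C$ and $U^2/\tilde D\le C$,
$$
\sup_{s\le-2}\int(k_j-U)_+^2\eta_j^2+\iint_{Q_j}\tilde D(U)\eta_j^2|\nabla(k_j-U)_+|^2\le C4^jA_j.
$$
Let $Z=(k_j-U\vee\frac14)_+\eta_j$. Since $\tilde D\ge c$ where $U\ge\frac14$,
$$
\sup_{s\le-2}\int Z^2+\iint_{Q_j}|\nabla Z|^2\le C4^jA_j.
$$
The parabolic Sobolev inequality gives $\iint_{Q_j} Z^{2+4/n}\le C(4^jA_j)^{1+2/n}$. On $\{U<k_{j+1}\}\cap Q_{j+1}$ we have $Z\ge2^{-j-3}$. Hence
$$
A_{j+1}\le C^{j+1}A_j^{1+2/n}.
$$
Since $A_0\le C\varepsilon$, we get $A_j\to0$ when $\varepsilon$ is small. Thus $U\ge\frac14$ on $B_1\times[-3,-2]$. ∎

**Proof of Theorem 1(C).** Let $u(x_0,t_0)\ge(1-\varepsilon)N$, and put $E=\Omega\setminus B_{r/2}(x_0)$. By Lemma 9,
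$$
v_t-\Delta v+\tfrac N4v\le\tfrac N4\mathbf 1_E\quad\text{for }t\in[t_0-3\tau,t_0-2\tau].
$$
Apply Duhamel's formula on this interval, followed by (5) and (4):
$$
v(x_0,t_0)\le e^{-N\tau/4}+\sup_{\sigma\le3\tau}P_\sigma\mathbf 1_E(x_0)\le e^{-N\tau/4}+Ce^{-cr^2/\tau}\le Ce^{-cN^{m-1}}.
$$
By (16), $|b|\le C$ on $\{u>(1-\varepsilon)N\}$. Lemma 2 gives $\varepsilon N\le CN^{2-m-1/n}$, so $N\le C$. ∎

**Proof of the Corollary.** For $0<\eta<1$, the functions $D_\eta(s)=m(s+\eta)^{m-1}$ satisfy (D) with $d_0=d_1=m$. The corresponding solutions therefore satisfy the bound of Theorem 1 uniformly in $\eta$. In particular $v_\eta\ge e^{-Ct}\min v_0$, and the drifts are uniformly bounded.

Fix a finite time interval. Testing with $(u_\eta+\eta)^m$ bounds $\nabla(u_\eta+\eta)^m$ in $L^2_{x,t}$. The equation then bounds $\partial_tu_\eta$ in $L^2_t(H^1)^*$. By the nonlinear Aubin–Lions lemma, a subsequence of $u_\eta$ converges almost everywhere. Along a further subsequence, $v_\eta$ converges uniformly, while $\nabla v_\eta$ and $\nabla(u_\eta+\eta)^m$ converge weakly in $L^2$. After a diagonal argument, we pass to the limit in the weak formulation with test functions in $C_c^\infty(\overline\Omega\times[0,\infty))$. ∎

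## 6. Collapse: proof of Theorem 2

We first construct $w=-\log v$. We then define $u$ by the signal equation and check that the required drift is $O(|\nabla w|)$.

Use time $t\in[-T,0)$, and put
$$
r=|x|,\qquad\theta=\frac n2-1>0,\qquad\rho(t)=\big((\theta+2)|t|\big)^{1/(\theta+2)}.
$$
Then $\rho'=-\rho^{-\theta-1}$, $\theta+2<n$ and $m-1\le\theta/n$. For a radial profile $W(y)$, the function $w^0=\rho^{-\theta}W(r/\rho)$ satisfies
$$
w^0_t+|\nabla w^0|^2=\rho^{-n}U(r/\rho),\qquad U=\theta W+yW'+(W')^2.
$$

**Step 1: the profile.** Solve $w^*_t+(w^*_r)^2=0$ with $w^*(r,0)=r^{-\theta}$ by characteristics:
$$
r=a-2\theta ta^{-\theta-1},\qquad w^*=a^{-\theta}+\theta^2ta^{-2\theta-2}.
$$
This defines a smooth self-similar solution for $r>0$, $|t|\le cr^{\theta+2}$. For $t<0$, write it as $\rho^{-\theta}W_*(r/\rho)$. The profile $W_*$ has $U=0$. It is asymptotic to $y^{-\theta}$ as $y\to\infty$, together with its derivatives.

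Since $\Delta r^{-\theta}=-\theta^2r^{-\theta-2}$, we can fix $y_1$ so large that
$$
0<-W_*'<y/4,\qquad\Delta W_*<0\qquad(y\ge y_1-1).\tag{17}
$$
Let $\psi(y)=e^{-1/(y_1-y)}$ for $y<y_1$, and $\psi=0$ otherwise. Set $W=W_*-\psi$ on $[y_2,\infty)$, where $y_2<y_1$. If $y_2$ is close to $y_1$, then $W$ satisfies (17) on $[y_2,\infty)$. On $[y_2,y_1]$,
$$
U=|\psi'|\,\big(y+2W_*'+|\psi'|-\theta(y_1-y)^2\big),
$$
and the bracket is smooth and positive.

Extend $p=-W'$ smoothly to $[0,y_2]$, linearly near $0$, so that $p(0)=0$ and $0<p\le p(y_2)+\eta$ on $(0,y_2]$. The function $p\mapsto y_2p-p^2$ increases on $[0,y_2/2]$. For small $\eta$ and $y\le y_2$, it follows that
$$
U\ge\theta W(y_2)-(y_2p-p^2)\ge U(y_2)-y_2\eta>0.
$$
Thus $U>0$ on $[0,y_1)$ and $U=0$ on $[y_1,\infty)$. Every positive power of $U$ is a smooth radial function.

The function $w^0$ extends smoothly to $\{t\le0\}\setminus\{(0,0)\}$. With $\xi=r+\rho$, homogeneity gives
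$$
\begin{gathered}
w^0\ge c\xi^{-\theta},\qquad-w^0_r\ge cr\xi^{-\theta-2},\qquad|\Delta w^0|\le C\xi^{-\theta-2},\\
|\partial_r\Delta w^0|\le Cr\xi^{-\theta-4},\qquad|w^0_{rt}|\le Cr\xi^{-2\theta-4}.
\end{gathered}\tag{18}
$$

**Step 2: the density.** Take $T$ small, so that $y_1\rho\le\frac14$. Let $\beta(r)\in[0,1]$ be smooth, equal to $1$ for $r\le\frac12$ and to $0$ near $r=1$. Define $\hat w=w^0$ for $r\le\frac12$, and continue it by
$$
\hat w_r=\beta w^0_r+(1-\beta)(r-r^{1-n}).
$$
For a function $h(t)$ to be chosen, set
$$
w=\hat w+h(t),\qquad v=e^{-w},\qquad u=w_t-\Delta w+|\nabla w|^2 .
$$
Then $v_t=\Delta v-uv$, and $w_r<0$ for $0<r<1$. Near $r=1$ we have $w_{rt}=0$ and $\Delta w=n$. Hence $w_r=u_r=0$ and $w_{rr}=n$ at $r=1$.

For $r\le\frac12$,
$$
u=u_1+u_2+h',\qquad u_1=\rho^{-n}U(r/\rho),\qquad u_2=-\Delta w^0 .
$$
Here $\int u_1=M_*>0$ is constant, and $\int_{B_{1/2}}u_2$ is a boundary flux. So $\int_\Omega(u-h')$ is independent of $h$ and smooth on $[-T,0]$. We can therefore choose a smooth $h$ that makes $\int_\Omega u$ equal to any prescribed constant.

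For $r\le y_2\rho$, the term $u_1\ge c\rho^{-n}$ dominates $|u_2|$ when $T$ is small. For $y_2\rho\le r\le\frac12$, we have $u_2\ge c\xi^{-\theta-2}$. Taking the prescribed mass large, we obtain
$$
u\ge1\ \text{ in }\Omega,\qquad u\ge c\,(u_1+\xi^{-\theta-2})\ \text{ for }r\le\tfrac12.\tag{19}
$$

**Step 3: the drift.** Define
$$
b=\frac1u\Big(D(u)u_r-r^{1-n}\int_0^rs^{n-1}u_t(s,t)\,ds\Big).
$$
Then $u_t=\nabla\cdot\big(D(u)\nabla u-ub\,x/r\big)$. At $r=1$, both $b$ and the flux vanish, because the mass is constant and $u_r=0$.

For $r\le\frac12$,
$$
r^{1-n}\int_0^rs^{n-1}u_t\,ds=r\rho^{-\theta-2}u_1-w^0_{rt}+\frac{h''r}n.
$$
On the support of $u_1$ we have $\xi\le C\rho$. By (18) and (19), this expression is therefore at most $Cr\xi^{-\theta-2}u$ in absolute value. Also $D(u)/u\le Cu^{\theta/n-1}$, so
$$
\frac{D(u)|u_r|}u\le C\big|\partial_r(u_1^{\theta/n})\big|+Cr\xi^{-2-\theta(\theta+2)/n}\le Cr\xi^{-\theta-2}.
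$$
Thus $|b|\le C|w_r|$ for $r\le\frac12$.

The function $w_r$ has simple zeros at $r=0$ and $r=1$, and $b$ vanishes at both. Near $r=0$, both functions are smooth and odd in $r$. Hence $\chi(x,t)=-b/w_r$ is smooth and bounded on $(\overline\Omega\times[-T,0])\setminus\{(0,0)\}$.

**Step 4: the sensitivity.** Choose a smooth bounded $\zeta$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta(1)=1$. For $\sigma>0$, put
$$
S(x,t,\sigma)=\frac{\chi(x,t)}\sigma\,\zeta\Big(\frac{v(x,t)}\sigma\Big)I .
$$
By (18), $v\to0$ as $(x,t)\to(0,0)$. Hence $S$ vanishes near each point $(0,0,\sigma)$, and is smooth on $\overline\Omega\times[-T,0]\times(0,\infty)$. Extend $\sigma S$ smoothly and boundedly to later times. After a shift of time, (S) holds with $\alpha=1$.

Along the constructed solution, $S\nabla v=b\,x/r$. So $(u,v)$ solves (1).

Finally, $u_1\rightharpoonup M_*\delta_0$ as $t\uparrow0$. The remainder $u-u_1$ converges for $x\ne0$ and is dominated by $Cr^{-\theta-2}\in L^1(\Omega)$. ∎
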